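\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{On Counting Unit Distances in a Convex Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A 1959 problem of Erd\H{o}s and Moser concerns how many pairs of vertices of a convex $n$-gon can lie at distance one. Aggarwal bounded this number by $n \log_2 n + 4n$, using a decomposition of the polygon and results from the extremal theory of $0$--$1$ matrices. We give a self-contained proof, about one page long, of the slightly stronger bound $n \log_2 n$. It uses the acuteness of the base angles of an isosceles triangle, the inequality $(p+q)^2 \ge 4pq$, and a telescoping product.
\end{abstract}

\section{Introduction}
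\subsection{Background}

Write $|uv|$ for the Euclidean distance between points $u$ and $v$ of the plane, and call the pair $\{u, v\}$ a {\itshape unit distance} if $|uv| = 1$. The number of unit distances in a finite set $S$ is denoted by $U(S)$. The study of this quantity began with Erd\H{o}s \cite{E} in 1946. Spencer, Szemer\'{e}di, and Trotter \cite{SST} showed that $U(S) = O(n^{4/3})$ for sets of $n$ points. Erd\H{o}s's conjectured bound $n^{1 + o(1)}$ was refuted in 2026 by a construction from OpenAI (see \cite{Alon}).

We are concerned with the case, proposed by Erd\H{o}s and Moser \cite{EM}, in which the points are the vertices (that is, the extreme points) of a convex polygon. Let $U_c(n)$ be the largest value of $U(\mathcal{P})$ over the vertex sets $\mathcal{P}$ of convex $n$-gons. A construction of Edelsbrunner and Hajnal \cite{EH} gives $U_c(n) \ge 2n - 7$, and F\"{u}redi \cite{F} proved that $U_c(n) \le 2\pi n \log_2 n + O(n)$.

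Several other proofs that $U_c(n) = O(n \log n)$ are known. Brass and Pach \cite{BP} gave a short induction based on cutting the polygon at antipodal vertices, and Brass, K\'{a}rolyi, and Valtr \cite{BKV} used a forbidden configuration. As recorded in \cite{A}, these arguments yield $9.65 n \log_2 n$ and $7 n \log_2 n$, respectively. Khopkar and Govindarajan \cite{KG} obtained $2n \log_2 n + O(n)$ through ordered bipartite graphs, and Gerbner et al.\ \cite{G} deduced the order $n \log n$ from a Tur\'{a}n-type theorem for edge-ordered graphs. A preprint of Khopkar \cite{Kh} claims a linear bound by a considerably longer continuation of the argument in \cite{KG}; we have not verified that claim and do not use it.

The smallest constant among these $n \log n$ bounds is due to Aggarwal, whose main theorem \cite[Theorem 1]{A} is that $U_c(n) \le n \log_2 n + 4n$. His proof has four ingredients. An estimate of Brass and Pach disposes of the unit distances that do not cross an antipodal cut. The remaining ones are recorded in a $0$--$1$ matrix, which is shown to avoid a certain $4 \times 4$ pattern. A lemma of Keszegh \cite{Ke} reduces this pattern to two smaller ones. Finally, a theorem of Tardos \cite{T} bounds the extremal functions of the smaller patterns.

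\subsection{Results}

We prove Aggarwal's bound directly, and without its linear term.

\begin{thm}
\label{main}
The inequality $U_c(n) \le n \log_2 n$ holds for all $n \ge 1$.
\end{thm}

The proof gives each unit distance an orientation and an integer weight between $2$ and $n$, which measures how far the tangents at its endpoints are from being opposite. Each weight turns out to be at least the sum of the next smaller weights at its two ends, and multiplying the resulting inequalities gives the theorem. There is no cut, matrix, or induction, and no earlier result is invoked.

Two of the underlying ideas are borrowed. Playing the acute angles of isosceles triangles against convexity is standard in this problem (see \cite{A, BP, KG}), and Proposition \ref{turn} below is a form of the observation behind the antipodal cuts of Brass and Pach. Counting by telescoping ratios is, in logarithmic form, the device that Tardos \cite{T} uses for matrices. Our contribution is the choice of weight. It lets one three-edge configuration control all the unit distances of the polygon at once, so that none of the reductions above is needed.

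\section{Proof of the Upper Bound}

\subsection{Preliminary Facts}

Theorem \ref{main} is trivial for $n \le 2$, so fix a convex $n$-gon $\mathcal{P}$ with $n \ge 3$. Through each vertex choose a line that meets the polygon only at that vertex, and call it the {\itshape tangent} there. Each vertex allows an open interval of directions, so we may arrange that no two tangents are parallel. Direct the tangents and the sides so that the polygon lies on their left. As we travel counterclockwise around the boundary, tangents and sides alternate, and their directions rotate strictly counterclockwise through one full turn.

The $n$ tangent directions, {\itshape together with their $n$ opposites}, divide the circle of directions into $2n$ arcs, which we call {\itshape steps}. By central symmetry, any $n$ consecutive steps make up an angle of exactly $\pi$. For distinct vertices $u$ and $v$, let $\ell(u, v)$ be the number of steps counterclockwise from the tangent direction at $u$ to the tangent direction at $v$. Then $\ell(u, v) + \ell(v, u) = 2n$, and neither term equals $n$ because no two tangents are parallel. Hence exactly one of the two terms is less than $n$.

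The following is the only fact about distances that we need.

\begin{prop}
\label{turn}
Let $a, b, c, d$ be vertices with $|ac| = |bc| = |bd| = 1$, and suppose that $\ell(a, c)$ and $\ell(b, d)$ both exceed $\ell(b, c)$. Then
\[
\ell(a, c) + \ell(b, d) - \ell(b, c) \ge n + 1.
\]
\end{prop}

\begin{proof}
The hypothesis gives $\ell(a, c) = \ell(a, b) + \ell(b, c)$ and $\ell(b, d) = \ell(b, c) + \ell(c, d)$, so the left side equals $\ell(a, b) + \ell(b, c) + \ell(c, d)$. Assume that this is at most $n$. Then the tangent directions at the four vertices can be represented by angles
\[
\theta_a < \theta_b < \theta_c < \theta_d \le \theta_a + \pi.
\]
The vector $b - a$ is the sum of the directed sides leading from $a$ to $b$. Their directions lie in the interval $(\theta_a, \theta_b)$, which is shorter than $\pi$, so $b - a$ has a direction $\alpha \in (\theta_a, \theta_b)$. In the same way, $c - b$ has a direction $\beta \in (\theta_b, \theta_c)$ and $d - c$ has a direction $\gamma \in (\theta_c, \theta_d)$. Thus $\alpha < \beta < \gamma < \alpha + \pi$, and
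\[
\angle abc + \angle bcd = \bigl(\pi - (\beta - \alpha)\bigr) + \bigl(\pi - (\gamma - \beta)\bigr) > \pi.
\]
But $|ca| = |cb|$ and $|bc| = |bd|$, so $\angle abc$ and $\angle bcd$ are base angles of isosceles triangles. Both are therefore acute, a contradiction.
\end{proof}

\subsection{Proof of Theorem 1}

Let $E$ be the set of ordered pairs of vertices $(u, v)$ with $|uv| = 1$ and $\ell(u, v) < n$. We regard such a pair as an {\itshape edge} leaving $u$ and entering $v$. Each unit distance yields exactly one edge, so $|E| = U(\mathcal{P})$. Give the edge $(u, v)$ the {\itshape weight}
\[
w(u, v) = n + 1 - \ell(u, v) \in \{2, 3, \ldots, n\}.
\]
The edges entering a given vertex have distinct weights, and so do the edges leaving it.

For an edge $e = (b, c)$, let $p(e)$ be the largest weight below $w(e)$ among the edges entering $c$, and let $q(e)$ be the largest weight below $w(e)$ among the edges leaving $b$. In either case, take the value $1$ if there is no such weight. We claim that
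\begin{equation}
\label{sum}
p(e) + q(e) \le w(e).
\end{equation}
Both terms on the left are at most $w(e) - 1$, so the claim holds if one of them equals $1$. Otherwise $p(e) = w(a, c)$ and $q(e) = w(b, d)$ for edges $(a, c)$ and $(b, d)$ with $\ell(a, c), \ell(b, d) > \ell(b, c)$, and Proposition \ref{turn} gives
\[
p(e) + q(e) - w(e) = n + 1 - \bigl(\ell(a, c) + \ell(b, d) - \ell(b, c)\bigr) \le 0.
\]
This proves \eqref{sum}. Consequently $w(e)^2 \ge (p(e) + q(e))^2 \ge 4 p(e) q(e)$ for every edge $e$.

If the edges entering a vertex have weights $w_1 < w_2 < \cdots < w_k$, then the product of $w(e) / p(e)$ over these edges is
\[
\frac{w_1}{1} \cdot \frac{w_2}{w_1} \cdots \frac{w_k}{w_{k-1}} = w_k \le n;
\]
if no edge enters the vertex, the product is $1$. Likewise, the product of $w(e) / q(e)$ over the edges leaving a vertex is at most $n$. Since there are $n$ vertices,
\[
4^{|E|} \le \prod_{e \in E} \frac{w(e)}{p(e)} \cdot \prod_{e \in E} \frac{w(e)}{q(e)} \le n^n \cdot n^n.
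\]
Taking logarithms yields $U(\mathcal{P}) = |E| \le n \log_2 n$. \qed

\bigskip

We close with two remarks on the scope of the argument. First, unit lengths were used only to ensure that whenever $xy$ and $xz$ are distinct unit distances, the angles $\angle xyz$ and $\angle xzy$ are acute. Geometric graphs whose edges have this property are called {\itshape locally Gabriel graphs} (see \cite{KG}). Hence every such graph on the vertices of a convex $n$-gon has at most $n \log_2 n$ edges.

Second, inequality \eqref{sum} alone cannot give a smaller leading constant, as a cyclic version of the powers-of-two matrices of \cite{T} and \cite{KG} shows. Take a regular $n$-gon with $n$ odd, together with the tangents to its circumcircle. Among all chords $(u, v)$ with $\ell(u, v) < n$, each even weight from $2$ to $n - 1$ occurs once entering and once leaving every vertex. Keep the chords whose weights are powers of $2$, regardless of their lengths. There are $n \lfloor \log_2 n \rfloor$ of them, and each satisfies $p(e) = q(e) = w(e) / 2$. Any improvement of the leading term must therefore draw on further geometric information.

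\end{document}
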